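\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ob}{\overline{\Omega_0}}
\newcommand{\He}{H_{\mathrm{ext}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\begin{center}
\Large\textbf{A SHORT EXISTENCE PROOF FOR COMPRESSIBLE MAGNETOELASTIC MATERIALS}\\[8mm]
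\Large\textbf{Abstract}
\end{center}

Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper used minimizing movements to construct weak solutions to a quasi-static model of a compressible magnetoelastic solid, up to the first self-contact or blow-up of the energy. We give a shorter proof of their theorem, under the same hypotheses, by the Galerkin method. In suitable variables, all forces except two monotone terms are of lower order. In particular, the stray field energy is a smooth function of the deformation in the $C^1$-norm. One monotonicity argument then suffices to pass to the limit in the whole system. The solutions obtained also satisfy the equation of motion for test functions that reach the free boundary.

\section{Introduction}

A magnetoelastic solid changes its shape when it is magnetized, and its magnetization responds to mechanical loads. At large strains the analysis of this coupling has to deal with two configurations: the elastic energy is defined on the undeformed body, whereas the exchange energy and the stray field are defined in terms of the deformed one. The modeling goes back to \cite{brown}. For equilibria and rate-independent evolutions we refer to \cite{bdk,dutta,ksz}.

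A viscous evolution, in which the magnetization is transported by the deformation and follows a gradient flow, was studied by Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper \cite{bnss}, see also \cite{thesis}. Their main result \cite[Theorem 4.1]{bnss} provides weak solutions until the body touches itself or the energy blows up. The proof uses time-incremental minimization, as do \cite{bks,mr} for non-magnetic solids. It requires the direct method, several interpolants in time, discretized data, a discrete Gronwall argument and a short-time injectivity result. The limit passage is then carried out term by term. It involves separate proofs of strong convergence for the stray field, the magnetization gradient and the second deformation gradient, as well as interior elliptic estimates for the stray field.

In this article we prove the same theorem without discretizing time. The non-convexity of the state space is regarded in \cite{bnss} as an obstacle to the Galerkin method. However, the deformations without self-contact form an \emph{open} set, which is all that the existence theory for ordinary differential equations requires. The energy estimate then follows from the classical chain rule. For the limit passage we show that the forces consist of a monotone part and a remainder which is bounded in the dual of a space into which the energy space embeds compactly. This yields strong convergence of both unknowns at once, and all nonlinear terms converge by continuity. We need neither elliptic regularity nor a formula for the magnetic stress. No result of \cite{bnss} is used.

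The individual tools are known. The closest work in method is that of Roub\'i\v{c}ek and Tomassetti, who combined Galerkin approximations with the determinant bound of Healey and Kr\"omer \cite{hk} for magnetoelastic bodies \cite{rt1} and for charged bodies \cite{rt2}. In \cite{rt1} the second-gradient energy is nonlocal and quadratic, and the stray field is omitted from the evolution problem. Our compactness argument is of Leray--Lions type \cite{ll}. Monotonicity is also used in \cite{bnss}, for each unknown separately. Pulling back an elliptic problem in order to differentiate with respect to the domain is standard in shape calculus \cite[Chapter 5]{hp}, and an extension of the displacement to the exterior is used for an electrostatic problem in \cite{zhm}.

Section \ref{sec:model} recalls the model and fixes the notation. In Section \ref{sec:approach} we rewrite the system as one equation and introduce its approximation. The theorem is stated in Section \ref{sec:result} and proved in Section \ref{sec:proof}. The appendix contains three classical results which we quote, together with some elementary facts on deformations.

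\section{Model and notation}\label{sec:model}

\subsection{Model}

The model is that of \cite{bnss}. Let $\Omega_0\subset\R^3$ be a bounded Lipschitz domain whose boundary is split into a free part $N$ and a Dirichlet part $P$. For a deformation $\eta:\Omega_0\to\R^3$ we always write
\[
F:=\nabla\eta,\qquad J:=\det F .
\]
The magnetization $M$ on $\eta(\Omega_0)$ and its Lagrangian counterpart $\tilde M$ are related by $\tilde M=J\,M(\eta)$. The energy is $\tilde E=\tilde E_{\mathrm{el}}+\tilde E_{\mathrm{mag}}$ if $J>0$ a.e., and $+\infty$ otherwise, where
\begin{align*}
\tilde E_{\mathrm{el}}(\eta)&:=\int_{\Omega_0}W(F)+\frac1{J^a}+\frac1q|\nabla^2\eta|^q\,dX,\\
\tilde E_{\mathrm{mag}}(\eta,\tilde M)&:=\int_{\Omega_0}\tilde\Psi(F,\tilde M)-\frac\mu2\tilde M\cdot H(\eta)
+A\Big|\nabla\Big(\frac{\tilde M}J\Big)F^{-1}\Big|^2J+\frac1{4\beta^2}\Big(\Big|\frac{\tilde M}J\Big|^2-1\Big)^2J\,dX .
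\end{align*}
The stray field is $H=-\nabla_x\phi$, where $\phi\in\dot H^1(\R^3)$ is the unique solution of
\begin{equation}\label{poisson}
\int_{\R^3}\nabla_x\phi\cdot\nabla_x\zeta\,dx=\int_{\eta(\Omega_0)}M\cdot\nabla_x\zeta\,dx\qquad\forall\zeta\in\dot H^1(\R^3).
\end{equation}
Here $\dot H^1(\R^3)$ is the Hilbert space of $H^1_{\mathrm{loc}}$-functions with gradient in $L^2(\R^3)$, modulo constants. The Eulerian form of the energy is $E(\eta,M):=\tilde E(\eta,J\,M(\eta))$, and the dissipation potential is
\[
\tilde R(\eta,\partial_t\eta,\partial_t\tilde M):=\int_{\Omega_0}\nu|\nabla\partial_t\eta\,F^{-1}|^2J+\frac{|\partial_t\tilde M|^2}{2J}\,dX .
\]
Subscripts on these functionals denote partial Fr\'echet derivatives. Given a body force $f$ and an external field $\He$, the system reads
\begin{equation}\label{system}
\begin{aligned}
\tilde E_\eta+\tilde R_{\partial_t\eta}&=\rho f(\eta)+\mu\big[(\nabla_x\He)(\eta)\big]^T\tilde M&&\text{in }\Omega_0,\\
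D_tM+E_M&=\mu\He&&\text{in }\Omega(t):=\eta(t,\Omega_0),
\end{aligned}
\end{equation}
with $\eta=\gamma$ on $P$. In it, $D_tM:=\partial_tM+(v\cdot\nabla_x)M+(\nabla_x\cdot v)M$, and the velocity $v$ is given by $v(t,\eta)=\partial_t\eta$. For a smooth function $\zeta$ compactly supported in the moving domain, a change of variables gives $\iint M(\partial_t\zeta+v\cdot\nabla_x\zeta)\,dx\,dt=\iint\tilde M\,\partial_t[\zeta(t,\eta)]\,dX\,dt$. Hence, in the sense of distributions,
\begin{equation}\label{transport}
D_tM=\big(J^{-1}\partial_t\tilde M\big)(\eta^{-1}).
\end{equation}

\subsection{Notation}

We do not indicate the target of function spaces. The admissible deformations are those of finite elastic energy which satisfy the Ciarlet--Ne\v{c}as condition \cite{cn}:
\[
\mathcal W:=\{\eta\in W^{2,q}(\Omega_0):\ \eta|_P=\gamma\},\qquad
\mathcal E:=\Big\{\eta\in\mathcal W:\ J>0\text{ a.e.},\ \tilde E_{\mathrm{el}}(\eta)<\infty,\ |\eta(\Omega_0)|=\int_{\Omega_0}J\,dX\Big\}.
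\]
The interior and the boundary of $\mathcal E$ are taken in $\mathcal W$. We further set
\[
\lambda(\eta):=\inf_{\substack{X,X'\in\Ob\\X\ne X'}}\frac{|\eta(X)-\eta(X')|}{|X-X'|},\qquad
\mathcal U:=\{\eta\in C^1(\Ob):\ \lambda(\eta)>0,\ J>0\text{ in }\Ob\}.
\]
On a Lipschitz domain the $C^1$-norm controls the Lipschitz constant. Therefore $\lambda$ is continuous on $C^1(\Ob)$, and $\mathcal U$ is open.

With the exponents $q>3$, $p_3<6$ and $p_4<5$ from Section \ref{sec:result}, put $r:=\max\{4,p_3,p_4+1\}<6$ and
\[
\V:=W^{2,q}(\Omega_0)\times H^1(\Omega_0),\qquad \Y:=C^1(\Ob)\times L^r(\Omega_0),\qquad \HH:=H^1(\Omega_0)\times L^2(\Omega_0).
\]
The embedding $\V\subset\Y$ is compact and $\Y\subset\HH$ is continuous. Finally, let
\[
\V_0:=\{(\chi,\psi)\in\V:\ \chi|_P=0\},\qquad \mathcal O:=\mathcal U\times L^r(\Omega_0)\subset\Y,\qquad \mathcal S:=\mathcal O\cap\big(\mathcal W\times H^1(\Omega_0)\big).
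\]

\section{Solution approach}\label{sec:approach}

The dissipation is simplest in terms of $\tilde M$, and the exchange energy is simplest in terms of $m:=\tilde M/J=M(\eta)$. We use both variables and write
\[
u=(\eta,m),\qquad \tilde u=\Lambda(u):=(\eta,Jm),\qquad D\Lambda(u)(\chi,\psi)=\big(\chi,\ J\psi+J(F^{-T}:\nabla\chi)\,m\big).
\]
Since $q>3$, the space $W^{1,q}(\Omega_0)$ is a Banach algebra and acts boundedly on $H^1(\Omega_0)$ by multiplication. So $\Lambda$ is a smooth diffeomorphism of the open set $\{J>0\text{ in }\Ob\}$, both in $\V$ and in $\Y$, and $D\Lambda(u)$ is an automorphism of $\V_0$ for $u\in\mathcal S$. Moreover, $\Lambda$ and $\Lambda^{-1}$ preserve boundedness in $\V$ as long as $J$ is bounded away from zero.

We split the energy $I(u):=\tilde E(\Lambda(u))$ as $I=I_0+I_1$, where
\begin{align*}
I_0(u)&:=\int_{\Omega_0}\frac1q|\nabla^2\eta|^q+\nabla m\,B(F):\nabla m\,dX,\qquad B(F):=A\,J\,F^{-1}F^{-T},\\
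I_1(u)&:=\int_{\Omega_0}W(F)+\frac1{J^a}+\tilde\Psi(F,Jm)+\frac{J}{4\beta^2}(|m|^2-1)^2\,dX+\frac\mu2\int_{\R^3}|\nabla_x\phi|^2\,dx .
\end{align*}
The form of the last term follows from \eqref{poisson} with $\zeta=\phi$. Every term of $I$ is non-negative. The dissipation and the loads are represented by
\begin{gather*}
b(\eta)\big[(\chi,\xi),(\chi',\xi')\big]:=\int_{\Omega_0}2\nu J\,(\nabla\chi F^{-1}):(\nabla\chi'F^{-1})+\frac{\xi\cdot\xi'}J\,dX,\\
Z(h,u):=\mu\int_{\Omega_0}Jm\cdot h(\eta)\,dX,\qquad
\ell(t,u)w:=D_uZ(\He(t),u)w+\rho\int_{\Omega_0}f(t,\eta)\cdot\chi\,dX,
\end{gather*}
where $w=(\chi,\psi)$. Both equations in \eqref{system} will follow from
\begin{equation}\label{flow}
b(\eta)\big[\partial_t\tilde u,D\Lambda(u)w\big]+DI(u)w=\ell(t,u)w\qquad\text{for all }w\in\V_0\text{ and a.a. }t.
\end{equation}
To approximate \eqref{flow}, fix finite-dimensional spaces $\V_1\subset\V_2\subset\dots$ whose union is dense in the separable space $\V_0$. Given a time $s\ge0$ and a state $u_*\in\mathcal S$, we seek $u_n=(\eta_n,m_n)$ with values in $(u_*+\V_n)\cap\mathcal O$ such that $u_n(s)=u_*$ and, with $\tilde u_n:=\Lambda(u_n)$,
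\begin{equation}\label{galerkin}
b(\eta_n)\big[\partial_t\tilde u_n,D\Lambda(u_n)w\big]+DI(u_n)w=\ell(t,u_n)w\qquad\text{for all }w\in\V_n\text{ and a.a. }t.
\end{equation}
The a priori estimates make $u_n$ converge uniformly in $\Y$. The point of the splitting is that every term of \eqref{galerkin}, except for a monotone part of $DI_0$, is controlled by $\|w\|_\Y$. Testing by an approximation of $u_n-u$ therefore gives strong convergence in $\V$.

\section{Weak solutions and main result}\label{sec:result}

We adopt the hypotheses of \cite{bnss}.
\begin{itemize}
\item[(A1)] The constants satisfy $\rho,A,\beta,\nu,\mu>0$, $q>3$ and $a>\frac{3q}{q-3}$. The set $P$ satisfies $\mathcal H^2(P)>0$, and $\gamma:P\to\R^3$ is injective and has an extension of finite elastic energy.
\item[(A2)] The densities $W\in C^1(\R^{3\times3})$ and $\tilde\Psi\in C^1(\R^{3\times3}\times\R^3)$ are non-negative. For some $c>0$, $p_1\ge2$, $p_2\ge1$, $1\le p_3<6$ and $1\le p_4<5$,
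\begin{gather*}
W(\theta)\ge c(|\theta|^{p_1}-1),\qquad |W(\theta)|+|W'(\theta)|\le c(1+|\theta|^{p_2}),\\
|\tilde\Psi(\theta,\xi)|+|\tilde\Psi_F(\theta,\xi)|\le c(1+|\theta|^{p_2}+|\xi|^{p_3}),\qquad
|\tilde\Psi_M(\theta,\xi)|\le c(1+|\theta|^{p_2}+|\xi|^{p_4}).
\end{gather*}
\item[(A3)] The loads satisfy $f\in L^\infty((0,\infty)\times\R^3)$ and $\He\in W^{1,\frac43}(0,\infty;W^{1,\frac43}(\R^3))$.
\item[(A4)] The initial data satisfy $\eta_0\in\operatorname{int}\mathcal E$, $\tilde M_0\in H^1(\Omega_0)$ and $\tilde E(\eta_0,\tilde M_0)<\infty$, and $\eta_0$ is injective on $\partial\Omega_0$.
\end{itemize}
We fix a bounded Borel representative of $f$ and the continuous representative of $t\mapsto\He(t)$. The notion of solution is that of \cite[Definition 4.1]{bnss}.

\begin{definition}\label{def}
A pair $(\eta,\tilde M)$ is a weak solution of \eqref{system} on $[0,T)$ if
\begin{gather*}
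\eta\in L^\infty(0,T;\mathcal E),\qquad \tilde M,\ M(\eta)\in L^\infty(0,T;H^1(\Omega_0)),\\
\partial_t\eta\in L^2(0,T;H^1(\Omega_0)),\qquad\partial_t\tilde M\in L^2((0,T)\times\Omega_0),
\end{gather*}
if $\eta(t)\to\eta_0$ in $C^1(\Ob)$ and $\tilde M(t)\to\tilde M_0$ in $L^2(\Omega_0)$ as $t\downarrow0$, and if
\begin{align}
\int_0^T\big\langle\tilde E_\eta+\tilde R_{\partial_t\eta},\chi\big\rangle\,dt
&=\int_0^T\!\!\int_{\Omega_0}\Big(\rho f(\eta)+\mu\big(\nabla(\He(\eta))F^{-1}\big)^T\tilde M\Big)\cdot\chi\,dX\,dt,\label{motion}\\
\int_0^T\Big(\big\langle E_M,\hat M\big\rangle+\int_{\Omega(t)}D_tM\cdot\hat M\,dx\Big)dt
&=\int_0^T\!\!\int_{\Omega(t)}\mu\He\cdot\hat M\,dx\,dt\label{magnetic}
\end{align}
for all $\chi\in\mathcal D((0,T)\times\Omega_0)$ and all $\hat M$ with $\hat M(\eta)\in L^\infty(0,T;H^1(\Omega_0))$.
\end{definition}

\begin{theorem}\label{main}
Assume (A1)--(A4). Then there are $T'\in(0,\infty]$ and a pair $(\eta,\tilde M)$ with the following properties. For every $T<T'$ the pair is a weak solution on $[0,T)$, its energy is bounded on $[0,T]$, and $\eta(t)\in\mathcal U\cap\operatorname{int}\mathcal E$ for all $t\in[0,T]$. If $T'<\infty$, then one of the following occurs.
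\begin{itemize}
\item[(a)] Blow-up: $\tilde E(\eta(t),\tilde M(t))\to\infty$ as $t\uparrow T'$.
\item[(b)] Self-contact: the pair is a weak solution on $[0,T')$, and $\eta(t)$ converges in $C^1(\Ob)$, as $t\uparrow T'$, to a deformation $\eta(T')\in\mathcal E\cap\partial\mathcal E$ which is not injective on $\partial\Omega_0$.
\end{itemize}
In addition, for $T<T'$ the equation \eqref{motion} holds for all $\chi\in L^2(0,T;W^{2,q}(\Omega_0))$ that vanish on $P$.
\end{theorem}

\begin{remark}
Without its last sentence, Theorem \ref{main} is \cite[Theorem 4.1]{bnss}, with the meaning of $T'$ spelled out as at the end of the proof given there. The last sentence includes the natural boundary conditions on $N$. Such test functions are left open in \cite[Remark 4.2]{bnss}, because the stray field force is expressed there through $\nabla_xH$. We work directly with the Fr\'echet derivative $\tilde E_\eta$ and make no claim about the integrability of $\nabla_xH$.
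\end{remark}

\section{Proof of the main result}\label{sec:proof}

We first check that the derivatives in \eqref{flow} exist and are continuous.

\begin{lemma}\label{smooth}
We have $I_0\in C^1(\mathcal O\cap\V)$ with respect to the norm of $\V$, while $I_1\in C^1(\mathcal O)$ and $Z\in C^1(W^{1,\frac43}(\R^3)\times\mathcal O)$ with respect to the norm of $\Y$. For $w\in\Y$, the function $\ell(t,u)w$ is measurable in $t$ and continuous in $u\in\mathcal O$, and $\ell$ is bounded in $\Y^*$ on compact subsets of $[0,\infty)\times\mathcal O$.
\end{lemma}

\begin{proof}
For $w=(\chi,\psi)$, direct differentiation gives
\begin{equation}\label{DI0}
DI_0(u)w=\langle\mathcal A_Fu,w\rangle+\int_{\Omega_0}\nabla m\,\big(B'(F)[\nabla\chi]\big):\nabla m\,dX,
\end{equation}
where $\mathcal A_F:\V\to\V^*$ is the operator with frozen coefficient $F$,
\[
\langle\mathcal A_F(\eta',m'),w\rangle:=\int_{\Omega_0}|\nabla^2\eta'|^{q-2}\nabla^2\eta'\,\vdots\,\nabla^2\chi+2\nabla m'B(F):\nabla\psi\,dX .
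\]
The right-hand side of \eqref{DI0} defines an element of $\V^*$ which depends continuously on $u\in\mathcal O\cap\V$.

The first integral in $I_1$ has the form $\int_{\Omega_0}e(F,m)\,dX$, with $e$ of class $C^1$ on $\{\det F>0\}\times\R^3$. By (A2) and the choice of $r$, we have $|e|+|e_F|\le C(1+|m|^r)$ and $|e_m|\le C(1+|m|^{r-1})$, locally uniformly in $F$. By dominated convergence, $e_F(F,m)\in L^1$ and $e_m(F,m)\in L^{r/(r-1)}$ depend continuously on $u\in\mathcal O$. So this integral is of class $C^1$. The assertions on $Z$ and $\ell$ follow from Lemma \ref{composition}, since $r\ge4$ and $f(t,\cdot)$ is integrable on balls.

It remains to treat the stray field energy near a fixed $\bar\eta\in\mathcal U$. Let $\mathcal X$ be the linear extension operator (T1) from the appendix for the compact set $\bar\eta(\Ob)$, on which $\bar\eta^{-1}$ is Lipschitz. Put
\[
y:=\mathrm{id}+\mathcal X\big((\eta-\bar\eta)\circ\bar\eta^{-1}\big),\qquad G:=\nabla y .
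\]
Then $y\circ\bar\eta=\eta$, and $\eta\mapsto G$ is a continuous affine map from $C^1(\Ob)$ to $L^\infty(\R^3)$. For $\eta$ close to $\bar\eta$ the map $y-\mathrm{id}$ has Lipschitz constant at most $\frac12$. Thus $y$ is a bi-Lipschitz homeomorphism of $\R^3$ with $\det G>0$, and composition with $y$ is an automorphism of $\dot H^1(\R^3)$. Changing variables by $y$ turns \eqref{poisson} into $\mathcal L(\phi\circ y)=g$, where
\[
\langle\mathcal L\varphi,\zeta\rangle:=\int_{\R^3}G^{-T}\nabla\varphi\cdot G^{-T}\nabla\zeta\,\det G\,dx,\qquad
\langle g,\zeta\rangle:=\int_{\bar\eta(\Omega_0)}m(\bar\eta^{-1})\cdot G^{-T}\nabla\zeta\,\det G\,dx .
\]
The bounded operator $\mathcal L:\dot H^1\to(\dot H^1)^*$ and the functional $g\in(\dot H^1)^*$ depend smoothly on $(G,m)\in L^\infty\times L^2$. By the Lax--Milgram lemma $\mathcal L$ is invertible, and inversion of operators is smooth. Hence $\int_{\R^3}|\nabla_x\phi|^2dx=\langle g,\mathcal L^{-1}g\rangle$ is a smooth function of $u$.
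\end{proof}

In the next estimate it matters that the constants do not depend on $\lambda(\eta_*)$.

\begin{lemma}\label{bounds}
For every $K\in\mathbb N_0$ there are $\tau=\tau(K)>0$ and $C=C(K)$ with the following property. Let $s\ge0$, and let $u_*\in\mathcal S$ satisfy $I(u_*)\le K$. Then \eqref{galerkin} has a locally Lipschitz solution on a maximal interval $[s,s_n)$, and with $s_n':=\min\{s_n,s+\tau\}$,
\begin{equation}\label{apriori}
\sup_{[s,s_n')}\Big(\|u_n\|_\V+\|\tilde u_n\|_\V+\|1/J_n\|_{L^\infty}\Big)+\int_s^{s_n'}\|\partial_t\tilde u_n\|_\HH^2\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in\mathcal S$ and $I(u)\le L$. Lemma \ref{determinant} bounds $\|\eta\|_{W^{2,q}}$ and $\|1/J\|_{L^\infty}$ in terms of $L$. The exchange and saturation terms then bound $\|m\|_{H^1}$. Together with the Poincar\'e inequality for functions vanishing on $P$, this gives constants $C_L,c_L>0$ such that
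\begin{equation}\label{coercive}
\|u\|_\V+\|\tilde u\|_\V+\|1/J\|_{L^\infty}\le C_L,\qquad b(\eta)[w,w]\ge2c_L\|w\|_\HH^2\quad\forall w\in\V_0 .
\end{equation}
Since $|m|^4\le2(|m|^2-1)^2+2$ and $\|F\|_{L^\infty}\le c(1+L)^{1/2}$, we also have $\int_{\Omega_0}J|m|^4dX\le c(1+L)^2$. H\"older's inequality and the injectivity of $\eta$ yield
\begin{equation}\label{zeeman}
|Z(h,u)|\le c\,(1+L)^{1/2}\,\|h\|_{L^{4/3}(\R^3)},
\end{equation}
with $c$ independent of $L$.

The first term in \eqref{galerkin} equals $b(\eta_n)[D\Lambda(u_n)\partial_tu_n,D\Lambda(u_n)w]$. By \eqref{coercive}, this is a positive definite form in $\partial_tu_n,w\in\V_n$, and it depends continuously on $u_n$. By Lemma \ref{smooth}, \eqref{galerkin} is therefore an ordinary differential equation to which Carath\'eodory's theorem (T2) applies. It provides the maximal solution. We take $w=\partial_tu_n$ and obtain from the chain rule
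\[
\frac d{dt}\big[I(u_n)-Z(\He,u_n)\big]+b(\eta_n)[\partial_t\tilde u_n,\partial_t\tilde u_n]
=\rho\int_{\Omega_0}f(\eta_n)\cdot\partial_t\eta_n\,dX-Z(\partial_t\He,u_n).
\]
Suppose that $I(u_n)\le L$ on $[s,t]$, where $t\le s+1$. We integrate and apply \eqref{zeeman} to the terms containing $Z$. The term containing $f$ is at most $c_L\|\partial_t\tilde u_n\|_\HH^2+C_L'$ by Young's inequality. Thus
\[
I(u_n(t))+c_L\int_s^t\|\partial_t\tilde u_n\|_\HH^2\,dt'\le K+c_0(1+L)^{1/2}+C_L'(t-s),
\]
where, by (A3), $c_0$ is independent of $L$, $n$, $s$ and $u_*$. Choose $L>K+c_0(1+L)^{1/2}+1$ and then $\tau:=\min\{1,1/C_L'\}$. For $t\le s+\tau$ the right-hand side is less than $L$. The continuous function $I(u_n)$ therefore cannot reach $L$ in $[s,s_n')$, and \eqref{apriori} follows from \eqref{coercive}.
\end{proof}

We now pass to the limit.

\begin{proposition}\label{local}
Let $K$, $\tau$, $s$ and $u_*$ be as in Lemma \ref{bounds}. There is $u\in C([s,s+\tau];\Y)$ with $u(s)=u_*$ and with values in $\mathcal W\times H^1(\Omega_0)$ such that $u$ and $\tilde u$ are bounded in $\V$, $J\ge1/C$ and $\partial_t\tilde u\in L^2(s,s+\tau;\HH)$. It solves \eqref{flow} on every interval $[s,T]\subset[s,s+\tau]$ on which $\lambda(\eta(t))>0$.
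\end{proposition}

\begin{proof}
\emph{Step 1: Compactness.} Suppose that $s_n\le s+\tau$. By \eqref{apriori}, $\tilde u_n(t)$ converges in $\HH$ as $t\uparrow s_n$ and stays bounded in $\V$. So $\tilde u_n(t)$ and $u_n(t)$ converge in $\Y$, and we extend them by their limits to $[s_n,s+\tau]$. In this case $\lambda(\eta_n(s_n))=0$, because otherwise $u_n$ would stay in a compact subset of $(u_*+\V_n)\cap\mathcal O$, contrary to (T2).

The bounds \eqref{apriori} now hold on $[s,s+\tau]$ for all $n$. The Aubin--Lions--Simon lemma (T3), applied to $\tilde u_n$, gives a subsequence along which
\begin{equation}\label{weak}
\begin{gathered}
\tilde u_n\to\tilde u\ \text{ and }\ u_n\to u:=\Lambda^{-1}(\tilde u)\quad\text{in }C([s,s+\tau];\Y),\\
u_n\rightharpoonup u\ \text{ in }L^2(s,s+\tau;\V),\qquad \partial_t\tilde u_n\rightharpoonup\partial_t\tilde u\ \text{ in }L^2(s,s+\tau;\HH).
\end{gathered}
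\end{equation}
As $\V$ is reflexive, $u_n(t)\rightharpoonup u(t)$ in $\V$ for every $t$. So $u$ has the asserted regularity and bounds.

\emph{Step 2: Strong convergence.} Let $\lambda(\eta)>0$ on $[s,T]$. For large $n$ the same holds for $\eta_n$, and hence $s_n>T$. By uniform convergence, the values on $[s,T]$ of $u$ and of these $u_n$ lie in one compact subset of $\mathcal O$. By Lemma \ref{smooth}, $DI_1(u_n)$ and $\ell(t,u_n)$ are thus bounded in $\Y^*$. By \eqref{apriori}, the last integral in \eqref{DI0} and the norm $\|D\Lambda(u_n)w\|_\HH$ are at most $c\|w\|_\Y$. Therefore \eqref{galerkin} implies, for a.a.\ $t\in(s,T)$,
\begin{equation}\label{key}
|\langle\mathcal A_{F_n}u_n,w\rangle|\le c\big(1+\|\partial_t\tilde u_n\|_\HH\big)\|w\|_\Y\qquad\forall w\in\V_n .
\end{equation}
Simple functions with values in $\bigcup_n\V_n$ are dense in $L^2(s,T;\V_0)$. So we can choose $z_n\in u_*+L^2(s,T;\V_n)$ with $z_n\to u$ in $L^2(s,T;\V)$. We use \eqref{key} with $w=u_n-z_n$, and the boundedness of $\mathcal A_{F_n}u_n$ in $\V^*$, to get
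\[
\Big|\int_s^T\langle\mathcal A_{F_n}u_n,u_n-u\rangle\,dt\Big|\le c\|u_n-z_n\|_{L^2(s,T;\Y)}+c\|z_n-u\|_{L^2(s,T;\V)}\to0 .
\]
Since $B(F_n)\to B(F)$ uniformly, we have $\mathcal A_{F_n}u\to\mathcal A_Fu$ in $L^2(s,T;\V^*)$. Thus $\int_s^T\langle\mathcal A_{F_n}u,u_n-u\rangle\,dt\to0$ as well. The matrices $B(F_n)$ are uniformly positive definite, and $(|\theta|^{q-2}\theta-|\theta'|^{q-2}\theta')\,\vdots\,(\theta-\theta')\ge2^{2-q}|\theta-\theta'|^q$. Subtracting the two limits gives
\[
\int_s^T\|\nabla^2(\eta_n-\eta)\|_{L^q}^q+\|\nabla(m_n-m)\|_{L^2}^2\,dt\le c\int_s^T\langle\mathcal A_{F_n}u_n-\mathcal A_{F_n}u,u_n-u\rangle\,dt\to0 .
\]
Along a further subsequence, $u_n(t)\to u(t)$ in $\V$ for a.a.\ $t\in(s,T)$.

\emph{Step 3: The equation.} Fix $w\in\bigcup_n\V_n$. The functions $DI(u_n)w$ and $\ell(t,u_n)w$ are uniformly bounded on $(s,T)$. By Step 2 and Lemma \ref{smooth}, they converge a.e.\ to $DI(u)w$ and $\ell(t,u)w$. By \eqref{weak}, $b(\eta_n)[\,\cdot\,,D\Lambda(u_n)w]$ converges in $\HH^*$ uniformly in $t$, while $\partial_t\tilde u_n$ converges weakly. So each term of \eqref{galerkin} converges weakly in $L^2(s,T)$ to the corresponding term of \eqref{flow}. Letting $w$ run through a countable subset of $\bigcup_n\V_n$ which is dense in $\V_0$, we obtain \eqref{flow}.
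\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{main}}}]
\emph{Continuation.} By Lemma \ref{contact}(i), $u(0):=\Lambda^{-1}(\eta_0,\tilde M_0)\in\mathcal S$. Let $t_0:=0$ and write $K(t):=\lceil I(u(t))\rceil\in\mathbb N_0$. Given $u(t_k)\in\mathcal S$, put $K_k:=K(t_k)$ and continue $u$ to $[t_k,t_k+\tau(K_k)]$ by Proposition \ref{local}. If $\lambda(\eta)$ vanishes somewhere in this interval, let $T'$ be its first zero and stop. Lemma \ref{contact}(iii) then shows that $\eta(T')$ is as in (b).

Otherwise $u$ takes values in $\mathcal S$ on the whole interval. If $K(t)\ge K_k$ throughout, we set $t_{k+1}:=t_k+\tau(K_k)$ and call the step \emph{full}. If not, we let $t_{k+1}$ be a point of the interval at which the integer $K(t)$ is minimal, so that $K_{k+1}<K_k$. In both cases we keep $u$ on $[t_k,t_{k+1}]$, where
\begin{equation}\label{level}
K(t)\ge\min\{K_k,K_{k+1}\},
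\end{equation}
and restart from $t_{k+1}$.

If the process never stops, let $T':=\lim_k t_k$, and suppose that $T'<\infty$. A full step from the level $K$ has length $\tau(K)>0$, so only finitely many full steps start from each level. All other steps lower the level. Hence for every $k$ there is a full step with index $l\ge k$ and $K_l\le K_k$. It follows that $K_k\to\infty$, and \eqref{level} gives (a).

\emph{Verification of Definition \ref{def}.} Let $T<T'$, or let $T=T'$ in case (b). The interval $[0,T]$ is covered by finitely many steps. So the regularity and the initial conditions follow from Proposition \ref{local} and Lemma \ref{contact}(ii), with $M:=m(\eta^{-1})$. For $T<T'$ the energy is bounded on $[0,T]$, since $u$ is bounded in $\V$ and has compact range in $\mathcal O$.

Fix a time at which \eqref{flow} holds. For $\chi\in W^{2,q}(\Omega_0)$ with $\chi|_P=0$, take $w=D\Lambda(u)^{-1}(\chi,0)\in\V_0$. This variation leaves $\tilde M$ fixed, so the chain rule and Lemma \ref{composition} turn \eqref{flow} into
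\[
\big\langle\tilde R_{\partial_t\eta}+\tilde E_\eta,\chi\big\rangle=\int_{\Omega_0}\rho f(\eta)\cdot\chi+\mu\tilde M\cdot\big((\nabla_x\He)(\eta)\chi\big)\,dX .
\]
For $\hat M\in H^1(\Omega(t))$, take $w=(0,\hat M(\eta))$. Since $E(\eta,M)=I(\eta,M(\eta))$, we obtain from \eqref{transport} and a change of variables
\[
\int_{\Omega(t)}D_tM\cdot\hat M\,dx+\big\langle E_M,\hat M\big\rangle=\int_{\Omega(t)}\mu\He\cdot\hat M\,dx .
\]
Now insert time-dependent test functions as in Definition \ref{def} or in the last sentence of the theorem. The dissipative terms and the loads are integrable over $(0,T)$ by (A3) and the bounds in Proposition \ref{local}, and hence so is the remaining term in each identity. As $(\nabla_x\He)(\eta)=\nabla(\He(\eta))F^{-1}$, integration gives \eqref{motion} and \eqref{magnetic}.
\end{proof}

\appendix
\section{Appendix}

Besides textbook facts on Sobolev spaces and the area formula, we use the following three results.
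\begin{itemize}
\item[(T1)] \emph{Whitney's extension theorem} \cite[Chapter VI, Theorem 3]{stein}. For every closed set $D\subset\R^3$ there is a bounded linear extension operator from the bounded Lipschitz functions on $D$ to $W^{1,\infty}(\R^3)$.
\item[(T2)] \emph{Carath\'eodory's theorem} \cite[Section I.5]{hale}. Let $O\subset\R^d$ be open. Let $g:[s,\infty)\times O\to\R^d$ be measurable in $t$, continuous in $z$ and bounded on compact sets. Then $\dot z=g(t,z)$, $z(s)=z_*\in O$, has a locally Lipschitz solution on an interval $[s,s^*)$ such that either $s^*=\infty$ or the range of $z$ lies in no compact subset of $O$.
\item[(T3)] \emph{The Aubin--Lions--Simon lemma} \cite[Corollary 4]{simon}. Let $\V\subset\Y\subset\HH$ be continuously embedded Banach spaces, the first embedding being compact. A sequence which is bounded in $L^\infty(s,T;\V)$ and has time derivatives bounded in $L^2(s,T;\HH)$ is relatively compact in $C([s,T];\Y)$.
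\end{itemize}

The next two lemmas are essentially due to Healey and Kr\"omer \cite{hk} and to Ciarlet and Ne\v{c}as \cite{cn}, respectively. We include their short proofs.

\begin{lemma}\label{determinant}
Let $\eta\in\mathcal W$ satisfy $J>0$ a.e.\ and $\tilde E_{\mathrm{el}}(\eta)\le L$. Then $\|\eta\|_{W^{2,q}}\le c(1+L)^{1/2}$ with $c$ independent of $L$, and $J\ge c_L>0$ in $\Ob$.
\end{lemma}

\begin{proof}
By (A2), $\|F\|_{W^{1,q}}\le c(\|\nabla^2\eta\|_{L^q}+\|F\|_{L^2})\le c(1+L)^{1/2}$. Since $\eta=\gamma$ on $P$, the first bound follows. In particular $J$ is H\"older continuous with exponent $\alpha=1-\frac3q$ and a constant $C_L$. Every $X\in\Ob$ is the vertex of an open cone in $\Omega_0$ of fixed opening and height $\delta$. Integrating $J^{-a}$ over this cone, we find
\[
L\ge c\int_0^\delta\big(J(X)+C_L\sigma^\alpha\big)^{-a}\sigma^2\,d\sigma .
\]
Because $a\alpha>3$, the right-hand side tends to infinity as $J(X)\downarrow0$.
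\end{proof}

\begin{lemma}\label{contact}
\begin{itemize}
\item[(i)] Every $\eta\in\mathcal E$ is injective in $\Omega_0$. If it is also injective on $\partial\Omega_0$, then $\eta\in\mathcal U$.
\item[(ii)] $\mathcal U\cap\mathcal W\subset\operatorname{int}\mathcal E$.
\item[(iii)] Let $\eta\in\mathcal W$ be a $C^1$-limit of elements of $\mathcal U$, with $J>0$ in $\Ob$ and $\lambda(\eta)=0$. Then $\eta\in\mathcal E\cap\partial\mathcal E$, and $\eta$ is not injective on $\partial\Omega_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{determinant}, $J>0$ in $\Ob$, so $\eta$ is an open map on $\Omega_0$. By the area formula and the definition of $\mathcal E$, almost every point of $\eta(\Omega_0)$ has only one preimage in $\Omega_0$. Suppose that $\eta(X)=\eta(X')$ with $X\in\Omega_0$ and $X'\in\Ob\setminus\{X\}$. Take disjoint balls $U\subset\Omega_0$ around $X$ and $U'$ around $X'$. Then $\eta(U)\cap\eta(U'\cap\Omega_0)$ is open and non-empty, a contradiction. So $\eta$ is injective in $\Omega_0$, and it is injective on $\Ob$ if it is injective on $\partial\Omega_0$.

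In the latter case, suppose that $|\eta(X_j)-\eta(X_j')|/|X_j-X_j'|\to0$. By injectivity we may assume that $X_j$ and $X_j'$ tend to the same point $X$. Since $\eta$ has an extension in $W^{2,q}(\R^3)\subset C^1(\R^3)$, we have $\eta(X_j)-\eta(X_j')=F(X)(X_j-X_j')+o(|X_j-X_j'|)$. This contradicts $J(X)>0$. Hence $\lambda(\eta)>0$.

(ii) The set $\mathcal U\cap\mathcal W$ is open in $\mathcal W$, and it lies in $\mathcal E$ by the change of variables formula.

(iii) Let $\eta_j\in\mathcal U$ converge to $\eta$ in $C^1(\Ob)$. The sets $\eta_j(\Omega_0)$ eventually lie in any given neighborhood of the compact set $\eta(\Ob)$, and $\eta(\partial\Omega_0)$ is a null set. So $\int_{\Omega_0}J\,dX=\lim_j|\eta_j(\Omega_0)|\le|\eta(\Omega_0)|$. The reverse inequality follows from the area formula, and thus $\eta\in\mathcal E$.

By (i), $\eta(X)=\eta(X')$ for two distinct points $X,X'\in\partial\Omega_0$. On $\overline P$ the map $\eta$ agrees with $\eta_0$ and is therefore injective, so we may assume $X\notin\overline P$. Let $\vartheta\in\mathcal D(\R^3)$ equal $1$ near $X$ and vanish near $\overline P\cup\{X'\}$. Choose $X_j,X_j'\in\Omega_0$ converging to $X,X'$. The maps $\eta+\vartheta\,(\eta(X_j')-\eta(X_j))$ tend to $\eta$ in $\mathcal W$, and for large $j$ they take the same value at $X_j$ and $X_j'$. By (i) they are then not in $\mathcal E$. Hence $\eta\in\partial\mathcal E$.
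\end{proof}

The last lemma allows us to use the loads without smoothing them.

\begin{lemma}\label{composition}
Let $1\le p<\infty$. The map $(g,\eta)\mapsto g(\eta)\in L^p(\Omega_0)$ is continuous on $L^p(\R^3)\times\mathcal U$. It is of class $C^1$ on $W^{1,p}(\R^3)\times\mathcal U$, and its derivative with respect to $\eta$ is $\chi\mapsto(\nabla_xg)(\eta)\chi$.
\end{lemma}

\begin{proof}
A change of variables gives $\|g(\eta)\|_{L^p(\Omega_0)}\le(\min J)^{-1/p}\|g\|_{L^p(\R^3)}$. Continuity follows, since it is clear for $g$ in the dense subspace $C_c(\R^3)$. For $\chi$ small in $C^1(\Ob)$, the identity
\[
g(\eta+\chi)-g(\eta)=\int_0^1(\nabla_xg)(\eta+\sigma\chi)\,\chi\,d\sigma
\]
holds for smooth $g$, and by density for $g\in W^{1,p}(\R^3)$. Combined with the first part, applied to $\nabla_xg$, it shows that the partial derivative in $\eta$ exists and is continuous. It also gives $\|g(\eta+\chi)-g(\eta)\|_{L^p}\le c\|g\|_{W^{1,p}}\|\chi\|_{L^\infty}$. So the partial derivative in $g$, which is the operator of composition with $\eta$, is continuous as well.
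\end{proof}

\end{document}
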